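\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Kurepa's conjecture on average over very short families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kurepa's conjecture asserts that no odd prime $p$ divides the value at $x=1$ of the polynomial $K_p(x)=\sum_{n<p}n!\,x^n$. We show that $p\nmid K_p(x)$ for almost all pairs $(p,x)$ with $p\leqslant X$ and $1\leqslant x\leqslant N$, provided only that $N/(\log X\log\log X)\to\infty$. The known bound for the number of roots of $K_p$ gives this conclusion when $N/X^{2/3}\to\infty$. We also obtain a power saving for arbitrary sets of rational arguments. The proof is a form of Stepanov's method in which a single auxiliary polynomial with integer coefficients serves for all the primes of a dyadic interval. The conjecture itself remains open.
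\end{abstract}

\section{Introduction}

For a prime $p$, consider the truncation of Euler's factorial series
\[
K_p(x):=\sum_{n=0}^{p-1}n!\,x^n.
\]
Since $n!\,(p-1-n)!\equiv(-1)^{n+1}\pmod p$, it is related to the truncated exponential series by
\begin{equation}\label{eq:exp}
K_p(x)\equiv-\sum_{n=0}^{p-1}\frac{(-1/x)^n}{n!}\pmod p\qquad(p\nmid x).
\end{equation}
Our subject is the vanishing of $K_p$ modulo $p$ at small arguments. The value $K_p(1)$ is the left factorial of Kurepa \cite{Kur}, who proposed the following; see also \cite[B44]{Guy}.

\begin{conjecture}[Kurepa, 1971]\label{conj}
For every odd prime $p$, we have $K_p(1)\not\equiv0\pmod p$.
\end{conjecture}

The conjecture has been checked for $p<2^{40}$ in \cite{ABT}. We know of no proof that it holds even for infinitely many primes. The $p$-adic number $\sum_{n\geqslant0}n!$ is nonzero for infinitely many $p$ (see \cite{BCY}), but this does not control its residue modulo $p$.

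It is therefore natural to let the argument vary. By Stepanov's method \cite{Ste}, Mit'kin \cite{Mit} bounded the number of roots of the truncated exponential. A similar argument was found by Heath-Brown \cite{HB}, and other truncated series are treated by Ghosh and Ward \cite{GW}. In view of \eqref{eq:exp}, the bound reads
\begin{equation}\label{eq:mitkin}
\#\{x\in\F_p : K_p(x)=0\}\ll p^{2/3}.
\end{equation}
Thus most of the values $K_p(1),\ldots,K_p(N)$ are nonzero modulo $p$ when $N$ is much larger than $p^{2/3}$. We are not aware of an earlier result for much shorter intervals, even on average over $p$. For Fermat quotients, logarithmic ranges are accessible through their multiplicative structure \cite{BFKS}, but no such structure is known for $K_p$.

\begin{definition}\label{def:Z}
The \emph{height} of a reduced fraction $a/b$ is $\max\{|a|,|b|\}$. Let $2\leqslant H\leqslant X$. Let $\cX$ be a set of nonzero rational numbers of height at most $H$, and for each $\xi\in\cX$ let $r_\xi$ be a rational number of height at most $H$. For a prime $p>X$, we write $Z_p$ for the number of residue classes modulo $p$ that contain some $\xi\in\cX$ with
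\[
K_p(\xi)\equiv r_\xi\pmod p.
\]
\end{definition}

Our main theorem bounds $Z_p$ on average.

\begin{theorem}\label{main}
In the situation of Definition \ref{def:Z}, suppose that $N=\#\cX\leqslant X^{3/4}$. Then
\[
\sum_{X<p\leqslant2X}Z_p\ll\frac{X}{\log X}\cdot N^{3/4}(\log X\log H)^{1/4},
\]
with an absolute implied constant.
\end{theorem}

This improves on the trivial estimate $Z_p\leqslant N$ as soon as $N$ is large compared with $\log X\log H$. No structure is required of the set $\cX$. In particular, by \eqref{eq:exp}, the theorem applies equally to the truncated exponential. For intervals it gives the following.

\begin{corollary}\label{cor}
Let $X\to\infty$, and let $N=N(X)$ be an integer with $N/(\log X\log\log X)\to\infty$. Then
\[
\#\{(p,x): p\leqslant X,\ 1\leqslant x\leqslant N,\ p\mid K_p(x)\}=o(N\pi(X)).
\]
\end{corollary}

Let $\ell_p$ be the least positive integer $x$ with $p\nmid K_p(x)$. Conjecture \ref{conj} says that $\ell_p=1$ for odd $p$, while \eqref{eq:mitkin} gives $\ell_p\ll p^{2/3}$. Corollary \ref{cor} shows that $\ell_p\leqslant(\log p)^{1+o(1)}$ for almost all $p$. We can also bound the number of exceptions.

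\begin{theorem}\label{least}
Let $\varepsilon>0$. For $X\geqslant2$ and $1\leqslant M\leqslant X^{1/2}$, we have
\[
\#\{X<p\leqslant2X:\ell_p>M\}\ll_\varepsilon X M^{-1+\varepsilon}.
\]
\end{theorem}

These results fall short of Conjecture \ref{conj}: they say nothing about any one fixed argument. The successive derivatives in our construction grow factorially, and this forces the number of arguments to exceed $\log X$.

As in \cite{Mit,HB}, we use a polynomial in $x$, $x^p$ and $K_p(x)$ with many multiple roots. The difference is that our polynomial is constructed over $\Z$ and does not depend on $p$. If $Z_p$ is large, its reduction vanishes identically, and so $p$ divides many members of a fixed list of nonzero integers. A multiplicity estimate in the style of Shidlovskii's lemma \cite{Shi,BB} bounds the product of these integers. The idea of combining one auxiliary construction with congruences at many primes occurs in the work of Perelli and Zannier \cite{PZ}. Determinants with this feature were recently used by Matsusaka \cite{Mat} for finite zeta values, and by Bachmann \cite{Bac} to show that there are infinitely many non-Wieferich and non-Wolstenholme primes.

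Section \ref{sec:prel} collects three elementary lemmas. In \S\ref{sec:der} we attach a derivation to $K_p$ and study its arithmetic. The multiplicity estimate is proved in \S\ref{sec:mult}, and the auxiliary polynomial is constructed in \S\ref{sec:aux}. The results above are deduced in \S\ref{sec:proof}.

\textbf{Notation}: The letter $p$ always denotes a prime, and $\Z_{(p)}$ is the ring of rational numbers with denominator prime to $p$. For a polynomial $G$, we write $\|G\|$ for the sum of the absolute values of its coefficients.

\section{Preliminaries}\label{sec:prel}

We use Siegel's lemma in the following form; see \cite[Lemma 2.9.1]{BG}.

\begin{lemma}[Siegel's lemma]\label{siegel}
Consider $R$ homogeneous linear equations in $U\geqslant2R$ unknowns, with integer coefficients of absolute value at most $B\geqslant1$. They have a nonzero integer solution whose entries have absolute value at most $UB$.
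\end{lemma}

The next lemma is where the divergence of Euler's series enters.

\begin{lemma}\label{rational}
Let $\mu,\lambda,c\in\C$ with $\mu\neq0$, and suppose that $v\in\C(x)$ satisfies
\begin{equation}\label{eq:rational}
x^2v'+(\mu+\lambda x)v=c.
\end{equation}
If $c=0$ or $\lambda=1$, then $v=0$ and $c=0$.
\end{lemma}

\begin{proof}
Assume that $v\neq0$. The left-hand side of \eqref{eq:rational} has the same order at $x=0$ as $v$. Hence $c\neq0$, and $v=\sum_{n\geqslant0}v_nx^n$ with $v_0\neq0$. By hypothesis we then have $\lambda=1$, and comparing coefficients gives $v_n=-nv_{n-1}/\mu$ for $n\geqslant1$. This series has radius of convergence zero, which is impossible for a rational function. So $v=0$, and therefore $c=0$.
\end{proof}

For a complex vector space $E$, put $E(x)=\C(x)\otimes_\C E$.

\begin{lemma}\label{constant}
Let $E$ be finite-dimensional. Every $\C(x)$-subspace of $E(x)$ that is stable under $\mathrm{d}/\mathrm{d}x$ has the form $U(x)$ for a subspace $U\subset E$.
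\end{lemma}

\begin{proof}
Fix a basis of $E$, and take the basis of the given subspace in reduced echelon form. The derivative of each basis vector lies in the subspace and vanishes in all pivot positions. It is therefore zero.
\end{proof}

\section{A derivation and its reductions}\label{sec:der}

Throughout \S\S\ref{sec:der}--\ref{sec:aux}, we fix integers $t\geqslant1$ and $k\geqslant2$, and put
\[
J=\{0,1,\ldots,k-1\}^t,\qquad m=k^{t+1}.
\]
We also fix positive integers $h_1,\ldots,h_t$, with product $h$, such that
\begin{equation}\label{eq:distinct}
\text{the numbers }\ \mu_j:=\frac{j_1}{h_1}+\cdots+\frac{j_t}{h_t}\quad(j\in J)\ \text{ are pairwise distinct.}
\end{equation}
Implied constants in these sections depend only on $t$. For Theorem \ref{main}, the case $t=1$, $h_1=1$ is enough.

\begin{definition}\label{def:D}
Let $D$ be the derivation of $\C(x)[u,y_1,\ldots,y_t]$ given by
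\[
D:=x^2\frac{\partial}{\partial x}+\sum_{i=1}^t\frac{(1-h_ix)y_i-1}{h_i}\,\frac{\partial}{\partial y_i}.
\]
For $n\geqslant1$, let $\mathcal{P}_n$ be the set of polynomials in $\Z[x,u,y_1,\ldots,y_t]$ of degree less than $n$ in $x$ and less than $k$ in each of the other variables.
\end{definition}

Thus $\mathcal{P}_n$ is a free $\Z$-module of rank $mn$. For $p\nmid h$ and $G\in\Z_{(p)}[x,u,y_1,\ldots,y_t]$, we set
\[
G_p(x):=G\bigl(x,x^p,K_p(h_1x),\ldots,K_p(h_tx)\bigr)\in\F_p[x].
\]

\begin{lemma}\label{reduction}
For such $p$ and $G$, we have $(DG)_p=x^2G_p'$.
\end{lemma}

\begin{proof}
By the Leibniz rule, it suffices to treat the variables. The case $G=x$ is clear, and for $G=u$ both sides vanish. Next,
\[
x^2K_p'(x)+xK_p(x)=\sum_{n=0}^{p-1}(n+1)!\,x^{n+1}\equiv K_p(x)-1\pmod p.
\]
Replacing $x$ by $h_ix$ gives the assertion for $G=y_i$.
\end{proof}

\begin{lemma}\label{size}
Let $2\leqslant H\leqslant X$, and suppose that $h_1,\ldots,h_t\leqslant H$, $k\leqslant X$ and $n\leqslant X^4$. Let $P=(\xi,\xi,r_1,\ldots,r_t)$ be a point with rational coordinates of height at most $H$, and let $0\leqslant l\leqslant X^4$. Then there is a positive integer $d$, with no prime factor greater than $H$, such that for every $G\in\mathcal{P}_n$,
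\[
d\cdot(D^lG)(P)\in\Z\qquad\text{and}\qquad|d\cdot(D^lG)(P)|\leqslant\|G\|\,H^nX^{O(l+k)}.
\]
\end{lemma}

\begin{proof}
The operator $hD$ maps $\mathcal{P}_e$ into $\mathcal{P}_{e+1}$. Its effect on monomials shows that
\[
\|hDG\|\leqslant h(e+3tk)\|G\|\qquad(G\in\mathcal{P}_e).
\]
Hence $(hD)^lG\in\mathcal{P}_{n+l}$ and $\|(hD)^lG\|\leqslant X^{O(l)}\|G\|$ for $G\in\mathcal{P}_n$. Let $b,b_1,\ldots,b_t$ be the denominators of $\xi,r_1,\ldots,r_t$, and put
\[
d=h^l\,b^{n+l+k}(b_1\cdots b_t)^k.
\]
Then $d\cdot(D^lG)(P)$ is an integer of absolute value at most $\|(hD)^lG\|\,H^{n+l+(t+1)k}$, and the lemma follows.
\end{proof}

\section{A multiplicity estimate}\label{sec:mult}

Let $E$ be the space of complex polynomials in $u$ of degree less than $k$. The $\C(x)$-vector space
\[
V:=\bigoplus_{j\in J}E(x)\,y^j,\qquad y^j=y_1^{j_1}\cdots y_t^{j_t},
\]
has dimension $m$. Write $|j|=j_1+\cdots+j_t$, and let $e_1,\ldots,e_t$ be the unit vectors of $\Z^t$. For $v\in E(x)$ we have
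\begin{equation}\label{eq:action}
D(vy^j)=\bigl(x^2v'+(\mu_j-|j|x)v\bigr)y^j-\sum_{i=1}^t\frac{j_i}{h_i}\,v\,y^{j-e_i},
\end{equation}
so $V$ is stable under $D$. We first determine its stable subspaces.

\begin{lemma}\label{stable}
Let $W$ be a $\C(x)$-subspace of $V$ with $DW\subset W$. Then
\[
W=\bigoplus_{j\in J}U_j(x)\,y^j,
\]
where the $U_j$ are subspaces of $E$ such that $U_j\subset U_{j-e_i}$ whenever $j_i>0$.
\end{lemma}

\begin{proof}
Choose a total order $\prec$ on $J$ such that $|l|<|j|$ implies $l\prec j$. Let $W_{\prec j}$ and $W_{\preceq j}$ consist of the elements of $W$ that involve only monomials $y^l$ with $l\prec j$ and $l\preceq j$, respectively. Both spaces are stable under $D$. By \eqref{eq:action}, the coefficients of $y^j$ in the elements of $W_{\preceq j}$ form a subspace of $E(x)$ stable under $\mathrm{d}/\mathrm{d}x$. By Lemma \ref{constant}, this subspace is $U_j(x)$ for some $U_j\subset E$.

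We show by induction on $j$ that $U_jy^j\subset W$, and that $U_j\subset U_{j-e_i}$ whenever $j_i>0$. This will prove the lemma. The induction hypothesis gives
\[
W_{\prec j}=\bigoplus_{l\prec j}U_l(x)\,y^l.
\]
Let $g\in U_j$, and choose an element
\[
w=gy^j+\sum_{l\prec j}v_ly^l\in W.
\]
Put $v_j=g$, and put $v_l=0$ for all indices not occurring in this expression. The element $Dw-(\mu_j-|j|x)w$ belongs to $W_{\prec j}$. Therefore, for every $l\prec j$,
\begin{equation}\label{eq:coefficient}
x^2v_l'+\bigl(\mu_l-\mu_j+(|j|-|l|)x\bigr)v_l-\sum_{i=1}^t\frac{l_i+1}{h_i}\,v_{l+e_i}\in U_l(x).
\end{equation}

We now prove that $v_l\in U_l(x)$ by descending induction on $l\prec j$. Let $\phi$ be any linear form on $E$ that vanishes on $U_l$, extended $\C(x)$-linearly. If $l+e_i\neq j$, then either $v_{l+e_i}=0$, or $l\prec l+e_i\prec j$ and
\[
v_{l+e_i}\in U_{l+e_i}(x)\subset U_l(x).
\]
In both cases $\phi(v_{l+e_i})=0$. Applying $\phi$ to \eqref{eq:coefficient}, we see that $v=\phi(v_l)$ satisfies \eqref{eq:rational} with
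\[
\mu=\mu_l-\mu_j,\qquad\lambda=|j|-|l|,\qquad
c=\begin{cases}(j_i/h_i)\,\phi(g)&\text{if $l=j-e_i$ for some $i$},\\0&\text{otherwise}.\end{cases}
\]
Here $\mu\neq0$ by \eqref{eq:distinct}, and $\lambda=1$ in the first case. Lemma \ref{rational} gives $v=0$ and $c=0$. Since $\phi$ was arbitrary, we obtain $v_l\in U_l(x)$, and also $g\in U_l$ when $l=j-e_i$.

It follows that $\sum_{l\prec j}v_ly^l\in W$, so $gy^j\in W$. This completes the induction on $j$.
\end{proof}

For a polynomial $F$ and a point $P\in\C^{t+2}$, define
\[
\nu(F,P):=\inf\{l\geqslant0:(D^lF)(P)\neq0\}\in\Z_{\geqslant0}\cup\{\infty\}.
\]

\begin{lemma}\label{multiplicity}
Let $F\in\mathcal{P}_n$ be nonzero. Let $\cX$ be a set of $N$ nonzero complex numbers, and for each $\xi\in\cX$ let $P_\xi\in\C^{t+2}$ be a point whose first two coordinates equal $\xi$. Then there is a subset $\cX'\subset\cX$ with $\#(\cX\setminus\cX')<k$ such that
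\[
\sum_{\xi\in\cX'}\nu(F,P_\xi)\leqslant m(n+m+N).
\]
\end{lemma}

\begin{proof}
Let $W\subset V$ be the $\C(x)$-span of $F,DF,D^2F,\ldots$, and let $s\leqslant m$ be its dimension. Then $W$ is stable under $D$ and has the basis $F,DF,\ldots,D^{s-1}F$. By Lemma \ref{stable}, it also has a basis $B_1,\ldots,B_s$ of elements $g(u)y^j$ that do not involve $x$. Every $U_j$ is contained in $U_0$, so $U_0\neq0$. We may thus take $B_1=g(u)$, a nonzero polynomial of degree less than $k$. Put
\[
\cX'=\{\xi\in\cX:g(\xi)\neq0\}.
\]

Since the $B_i$ do not involve $x$, we can write
\begin{equation}\label{eq:matrix}
D^lF=\sum_{i=1}^sA_{l,i}(x)B_i\qquad(0\leqslant l<s),
\end{equation}
with polynomials $A_{l,i}$ of degree less than $n+l$. The determinant $\Delta=\det(A_{l,i})$ is nonzero, and $\deg\Delta\leqslant m(n+m)$.

Fix $\xi\in\cX'$. As $\xi\neq0$, the equations $h_ix^2\eta_i'=(1-h_ix)\eta_i-1$ have solutions $\eta_i\in\C[[x-\xi]]$ with $(\xi,\xi,\eta_1(\xi),\ldots,\eta_t(\xi))=P_\xi$. The substitution $u=\xi$, $y_i=\eta_i$ turns $D$ into $x^2\,\mathrm{d}/\mathrm{d}x$. It therefore turns $F$ into a series $f$ with $\ord_\xi f=\nu(F,P_\xi)$.

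Make this substitution in \eqref{eq:matrix} and apply Cramer's rule. We find that $g(\xi)\Delta(x)$ is a $\C[x]$-linear combination of the series $(x^2\,\mathrm{d}/\mathrm{d}x)^lf$ with $l<s$. Consequently
\[
\nu(F,P_\xi)\leqslant\ord_\xi\Delta+m.
\]
Summing over $\xi\in\cX'$ gives the result.
\end{proof}

\section{The auxiliary polynomial}\label{sec:aux}

We extend Definition \ref{def:Z} to $t$ simultaneous congruences. Let $2\leqslant H\leqslant X$, and let $\cX$ be a set of $N$ nonzero rational numbers of height at most $H$. For $\xi\in\cX$, let $r_{\xi,1},\ldots,r_{\xi,t}$ be rational numbers of height at most $H$, and put
\[
P_\xi=(\xi,\xi,r_{\xi,1},\ldots,r_{\xi,t}).
\]
For $p>X$, let
\[
\cX_p:=\{\xi\in\cX:K_p(h_i\xi)\equiv r_{\xi,i}\ (\mathrm{mod}\ p)\text{ for }1\leqslant i\leqslant t\},
\]
and let $Z_p$ be the number of residue classes modulo $p$ that meet $\cX_p$.

\begin{lemma}\label{key}
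Suppose that $h_1,\ldots,h_t\leqslant H$ and $m,N\leqslant X$. For every real number
\[
Z\geqslant\max\{8N/m,\ 8(t+1)k\},
\]
we have
\[
\sum_{\substack{X<p\leqslant2X\\Z_p\geqslant Z}}Z_p\ll\frac{NkX}{Z}\left(1+\frac{N\log H}{m\log X}\right)+m(m+N).
\]
\end{lemma}

\begin{proof}
The sum is empty if $Z>N$, so we assume that $Z\leqslant N$. Put
\[
L=\left\lceil\frac{4(t+1)kX}{Z}\right\rceil,\qquad n=\left\lceil\frac{2NL}{m}\right\rceil.
\]
The hypotheses give
\begin{equation}\label{eq:parameters}
k\leqslant L\leqslant X,\qquad L\ll\frac{kX}{Z},\qquad n\leqslant\frac{ZL}{4}+1\leqslant\frac{ZL}{2}\leqslant X^2.
\end{equation}

\textbf{Step 1: construction.} The conditions
\begin{equation}\label{eq:vanishing}
(D^lF)(P_\xi)=0\qquad(\xi\in\cX,\ 0\leqslant l<L)
\end{equation}
are $NL$ linear equations in the $mn\geqslant2NL$ coefficients of $F\in\mathcal{P}_n$. By Lemma \ref{size}, applied to monomials, they can be written with integer coefficients of absolute value at most $H^nX^{O(L)}$. Lemma \ref{siegel} provides a solution $F\neq0$ with
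\begin{equation}\label{eq:heightF}
\log\|F\|\ll n\log H+L\log X.
\end{equation}

\textbf{Step 2: a list of nonzero integers.} Let $\cX'$ be given by Lemma \ref{multiplicity}, and put $\nu_\xi=\nu(F,P_\xi)$ for $\xi\in\cX'$. Then $\nu_\xi\leqslant m(n+m+N)\leqslant X^4$. Since $mn\leqslant2NL+m$, we also have
\begin{equation}\label{eq:sumnu}
\sum_{\xi\in\cX'}\nu_\xi\ll NL+m(m+N).
\end{equation}
Let $c_\xi$ be the nonzero integer obtained by multiplying $(D^{\nu_\xi}F)(P_\xi)$ by the integer $d$ of Lemma \ref{size}. That lemma and \eqref{eq:heightF} give
\[
\log|c_\xi|\ll n\log H+(L+\nu_\xi)\log X.
\]
Using \eqref{eq:sumnu} and $n\leqslant2NL/m+1$, we deduce that
\begin{equation}\label{eq:upper}
\sum_{\xi\in\cX'}\log|c_\xi|\ll\frac{N^2L}{m}\log H+\bigl(NL+m(m+N)\bigr)\log X.
\end{equation}

\textbf{Step 3: reduction modulo $p$.} Let $X<p\leqslant2X$ with $Z_p\geqslant Z$. Since $p>H$, the prime $p$ does not divide $h$, each $\xi\in\cX$ is a unit of $\Z_{(p)}$, and the points $P_\xi$ have coordinates in $\Z_{(p)}$. For $\xi\in\cX_p$, Lemma \ref{reduction} and the congruence $\xi^p\equiv\xi$ show that
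\begin{equation}\label{eq:congruence}
\left(\Bigl(x^2\frac{\mathrm{d}}{\mathrm{d}x}\Bigr)^lF_p\right)(\xi)\equiv(D^lF)(P_\xi)\pmod p\qquad(l\geqslant0).
\end{equation}
Suppose that $F_p$ had exact order $l<L$ at such a point $\xi$, with leading Taylor coefficient $a$. The left-hand side of \eqref{eq:congruence} would be $l!\,\xi^{2l}a$, which is nonzero in $\F_p$ because $l<p$. This contradicts \eqref{eq:vanishing}. Hence $F_p$ vanishes to order at least $L$ at $Z_p$ distinct points of $\F_p$. On the other hand, \eqref{eq:parameters} and the definition of $L$ give
\[
\deg F_p<n+(t+1)kp\leqslant\frac{ZL}{2}+2(t+1)kX\leqslant Z_pL.
\]
Therefore $F_p=0$. Taking $l=\nu_\xi$ in \eqref{eq:congruence}, we conclude that $p\mid c_\xi$ for every $\xi\in\cX_p\cap\cX'$.

There are at least $Z_p-k\geqslant Z_p/2$ such points $\xi$. Since the integers $c_\xi$ do not depend on $p$, it follows that
\[
\frac{\log X}{2}\sum_{\substack{X<p\leqslant2X\\Z_p\geqslant Z}}Z_p\leqslant\sum_{\xi\in\cX'}\log|c_\xi|.
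\]
Together with \eqref{eq:upper} and $L\ll kX/Z$, this proves the lemma.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Put $\Lambda=\log X\log H$ and $Z=N^{3/4}\Lambda^{1/4}$, and let $C$ be a large absolute constant. If $N\leqslant C\Lambda$, then $Z_p\leqslant N\ll Z$, and the theorem follows from Chebyshev's estimate $\pi(2X)\ll X/\log X$.

Suppose now that $N>C\Lambda$. We take
\[
t=1,\qquad h_1=1,\qquad k=\left\lceil\Bigl(\frac{N\log H}{\log X}\Bigr)^{1/2}\right\rceil.
\]
Both $N$ and $N\log H/\log X$ exceed $C(\log2)^2$. For $C$ large enough, we therefore have $k\geqslant2$ and
\[
\frac{N\log H}{\log X}\leqslant m=k^2\leqslant\frac{4N\log H}{\log X}\leqslant4N\leqslant N^{4/3}\leqslant X.
\]
Likewise,
\[
Z\geqslant C^{3/4}\Lambda\geqslant\frac{8\log X}{\log H}\geqslant\frac{8N}{m}
\qquad\text{and}\qquad
Z\geqslant(\log2)^{1/2}N^{3/4}\geqslant32N^{1/2}\geqslant16k.
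\]
Thus Lemma \ref{key} applies, and it gives
\[
\sum_{\substack{X<p\leqslant2X\\Z_p\geqslant Z}}Z_p
\ll\frac{X}{\log X}\cdot\frac{N^{3/2}\Lambda^{1/2}}{Z}+\frac{N^2\log H}{\log X}
\ll\frac{ZX}{\log X}.
\]
In the last step we used $N^2\log H\leqslant N^{3/4}X^{15/16}\log X\ll ZX$. By Chebyshev's estimate, the primes with $Z_p<Z$ also contribute $O(ZX/\log X)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
The primes $p\leqslant2X^{1/2}$ contribute $o(N\pi(X))$ pairs. We cover the other primes by the intervals $(Y,2Y]$, where $Y=X/2^s\geqslant X^{1/2}$ and $s\geqslant1$. It suffices to show that each interval contributes $o(NY/\log Y)$ pairs, uniformly in $Y$.

\textbf{Case 1:} $N\leqslant Y^{3/4}$. Apply Theorem \ref{main} with $\cX=\{1,\ldots,N\}$, $H=N$ and $r_\xi=0$. The elements of $\cX$ are distinct modulo every $p>Y$, so the contribution is
\[
\ll\frac{NY}{\log Y}\left(\frac{\log X\log N}{N}\right)^{1/4}.
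\]
The last factor tends to zero by the hypothesis on $N$.

\textbf{Case 2:} $N>Y^{3/4}$. Put $N'=\min\{N,\lfloor Y\rfloor\}$, and let $Y<p\leqslant2Y$. As $K_p(0)=1$, every $x\in\{1,\ldots,N\}$ with $p\mid K_p(x)$ is congruent modulo $p$ to a nonzero integer in $[-N',N']$. Each residue class contains $O(N/N')$ such $x$. Split the nonzero integers of $[-N',N']$ into $O(N'/Y^{3/4})$ sets of at most $Y^{3/4}$ elements, and apply Theorem \ref{main} to each set with $H=Y$. The contribution is
\[
\ll\frac{N}{N'}\cdot\frac{N'}{Y^{3/4}}\cdot\frac{Y}{\log Y}\cdot Y^{9/16}(\log Y)^{1/2}
=\frac{NY}{\log Y}\cdot\frac{(\log Y)^{1/2}}{Y^{3/16}},
\]
which is again $o(NY/\log Y)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{least}}]
Choose $t\geqslant2$ with $2/(t+1)\leqslant\varepsilon$. We may assume that $M$ is large in terms of $t$, since otherwise the bound is trivial. Put $k=\lceil M^{1/(t+1)}\rceil$. By Bertrand's postulate, there are primes $h_i\in(2^{i-1}k,2^ik]$ for $1\leqslant i\leqslant t$. If $\mu_j=\mu_l$, then $h_i$ divides $j_i-l_i$ for every $i$, and so $j=l$. Hence \eqref{eq:distinct} holds.

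We apply Lemma \ref{key} with
\[
H=M,\qquad Z=N=\left\lfloor\frac{M}{2^tk}\right\rfloor,\qquad\cX=\{1,\ldots,N\},\qquad r_{\xi,i}=0.
\]
Its hypotheses hold for large $M$, because $m\asymp M\leqslant X^{1/2}$ and $N\asymp k^t$.

If $X<p\leqslant2X$ and $\ell_p>M$, then $p\mid K_p(h_i\xi)$ for all $\xi\in\cX$ and all $i$, so that $Z_p=N$. The number $T$ of these primes therefore satisfies
\[
NT\ll kX+M^2\ll kX.
\]
We conclude that $T\ll k^2X/M\ll XM^{-1+\varepsilon}$.
\end{proof}

\end{document}
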